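\documentclass[11pt, a4paper, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\hc}{hc}
\DeclareMathOperator{\hMor}{hMor}
\DeclareMathOperator{\Mod}{Mod}
\newcommand{\hMork}{\hMor_{\ker}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\LH}{\mathcal{LH}}
\newcommand{\Der}{\mathsf{D}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Ac}{\mathsf{Ac}}
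\newcommand{\bb}{\mathsf{b}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\Dmax}{\mathbb{D}_{\max}}
\newcommand{\Emax}{\mathbb{E}_{\max}}
\newcommand{\Imax}{\mathbb{I}_{\max}}
\newcommand{\COM}{\mathsf{COM}}
\newcommand{\HCOM}{\mathsf{HCOM}}
\newcommand{\HDLCS}{\mathsf{LCS}_{\mathsf{HD}}}
\newcommand{\Fre}{\mathsf{Fre}}
\newcommand{\FreDN}{\mathsf{Fre}_{\mathsf{(DN)}}}
\newcommand{\LB}{\mathsf{LB}}
\newcommand{\LBc}{\mathsf{LB}_{\mathsf{com}}}
\newcommand{\LBr}{\mathsf{LB}_{\mathsf{reg}}}
\newcommand{\step}[1]{\textcircled{\scriptsize #1}}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title[Left hearts without kernels]{Left hearts without kernels and\\ surrogates for complete spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
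\subjclass[2020]{Primary 18G80, 46M18; Secondary 18E35, 46A13}
\keywords{left heart, calculus of fractions, one-sided exact category, derived equivalence, quasi-complete spaces, LB-spaces}

\begin{abstract}
Lawson and Wegner described the left heart of a strongly deflation-exact category with kernels as a category of fractions. We replace their hypotheses by a necessary and sufficient one. For an additive category with a class of covers, which may be the deflations of any deflation-exact structure but need not have kernels or pullbacks, the two-sided calculus of fractions is always available. The left t-structure exists if and only if every morphism has a weak kernel up to covers, and its heart is then the category of fractions. We compute kernels and cokernels and obtain derived equivalences, including unbounded ones. As applications we show that complete, quasi-complete, sequentially complete and locally complete spaces have the same left heart and the same derived categories as all locally convex Hausdorff spaces, and we answer questions of Lawson and Wegner on local smallness and on maximal conflation structures. The theory also covers complete LB-spaces, where the existence of kernels is unknown.
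\end{abstract}

\maketitle

\section{Introduction}\label{SEC-1}

The categories of functional analysis are almost never abelian, but many of them are derived equivalent to an abelian category. For a quasiabelian category, Schneiders \cite{S} obtained such a surrogate as the heart of the left t-structure on the derived category and represented its objects by monomorphisms. Henrard, Kvamme, van Roosmalen and Wegner \cite{HKRW} constructed the left heart $\LH(\A,\CC)$ for every strongly deflation-exact category $(\A,\CC)$ with kernels. Under the same hypotheses, Lawson and Wegner \cite[Thms 3.2 and 3.4]{LW} recently proved
\begin{equation}\label{EQ-LW}
\LH(\A,\CC)\cong\hMork(\A)[\cS_{\CC}^{-1}],
\end{equation}
where $\hMork(\A)$ is the homotopy category of complexes $\ker f\to X'\xrightarrow{f}X$ and $\cS_{\CC}$ is an explicit multiplicative system. They also gave formulas for kernels and cokernels.

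\smallskip

The first part of this article determines the scope of this theorem. We start from an additive category $\A$ with a \emph{coverage} $\PP$, see Definition \ref{DFN-COV}. The deflations of a deflation-exact category form a coverage, and so do the epimorphisms between the objects of an arbitrary generating additive subcategory of an abelian category. We assume neither kernels, nor the obscure axiom \textbf{R3}, nor that idempotents split. Not even the covers need to have kernels or pullbacks. Theorem \ref{THM-FRAC} provides a two-sided calculus of fractions on the homotopy category $\hMor(\A)$ of morphisms for \emph{every} coverage. Our main result, Theorem \ref{THM-MAIN}, says that the left t-structure exists \emph{if and only if} every morphism has a local kernel, i.e., a weak kernel up to covers, and that then
\[
\LH(\A,\PP)\cong\hMor(\A)[\cS_{\PP}^{-1}].
\]
This contains \eqref{EQ-LW}. Proposition \ref{PROP-KER} computes kernels and cokernels, Theorem \ref{THM-DER} gives the derived equivalences, and Proposition \ref{PROP-3} says for which deflation-exact categories three-term complexes suffice.

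\smallskip

The second part treats the following categories.

\begin{itemize}
\item[1.] $\COM$, the complete locally convex Hausdorff spaces (lcHs). With the topologically exact sequences it has the same left heart and the same derived categories as the category $\HDLCS$ of all lcHs. In particular its bounded derived category is locally small (Theorem \ref{THM-COM}). This was left open at the end of \cite[Section 5]{LW}.

\item[2.] $\HCOM$, the quasi-, sequentially or locally complete lcHs. The same conclusions hold. Moreover, Theorem \ref{THM-HCOM} answers the questions in \cite[Rmk 6.19(v)--(vi)]{LW}: the maximal inflation-exact structure does not have admissible cokernels, and both inclusions $\Emax\subseteq\Dmax$ and $\Emax\subseteq\Imax$ between the maximal conflation structures are proper. For the last inclusion and locally complete spaces, and only there, our proof uses the continuum hypothesis.

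\item[3.] $\FreDN$, the Fr\'echet spaces with property (DN). Its left heart is that of all Fr\'echet spaces (Theorem \ref{THM-DN}).

\item[4.] $\LBc$, the complete LB-spaces, with all surjections as covers. The hypotheses of \cite{LW} are not known to hold here, yet the three-term description \eqref{EQ-LW} is valid (Theorem \ref{THM-LB}).
\end{itemize}

Kernels have been weakened before in the presence of an exact structure. Local kernels are then Rump's Ext-kernels. Rump \cite{Rump20, Rump21} attached to each strongly deflation-exact category a quotient of its category of finitely presented functors, and characterized by Ext-kernels when this quotient is abelian; see also Nordskova \cite{Nord}. For two-sided exact categories, Lawson, Letz and Sauter \cite{LLS} gave necessary and sufficient conditions for the left t-structure to exist and compared the heart with a functor category. Henrard and van Roosmalen \cite{HR20} proved derived equivalences for generating subcategories that are closed under kernels of deflations. We make no claim to these special cases. In all of them deflations have kernels and pullbacks. What we add is the criterion, the fractions and the derived equivalences without this assumption; Example \ref{EX}(ii) shows that the result cannot be recovered by choosing a suitable deflation-exact structure. Our use of a Serre quotient is the classical Gabriel--Quillen method, cf.\ \cite[Rmk 3.3(i)]{LW}. Related ideas are the weak kernels of Freyd \cite{Freyd}, the axioms for generating subcategories of Kvamme \cite{Kvamme} and, in a non-additive setting, the local prelimits of Shulman \cite{Shulman}.

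\smallskip

Our terminology follows \cite{LW}, and $\KK$ is the field of real or complex numbers. In the general theory $\A$ is essentially small with respect to some universe. We do not assume that any derived category is locally small with respect to a smaller one.

\section{Preliminaries}\label{SEC-PRE}

Let $\A$ be an additive category and let $\PP$ be a class of morphisms, called \emph{covers}. A map $t\colon T\to Y$ \emph{lifts locally} along $f\colon X\to Y$ if $tq=fs$ for some cover $q\colon T'\to T$ and some $s\colon T'\to X$. A sequence $X\xrightarrow{f}Y\xrightarrow{g}Z$ is \emph{locally exact}, and $f$ is a \emph{local kernel} of $g$, if $gf=0$ and every $t$ with $gt=0$ lifts locally along $f$.

\begin{dfn}\label{DFN-COV} The class $\PP$ is a \emph{coverage} if the following axioms hold.
\begin{itemize}
\item[\textbf{C1}] Identities are covers, and compositions of covers are covers.
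\item[\textbf{C2}] Every map lifts locally along every cover with the same target.
\item[\textbf{C3}] Every cover $p$ has a local kernel $k$ with $p=\cok k$.
\end{itemize}
\end{dfn}

Recall that an isomorphism-closed class $\CC$ of kernel-cokernel pairs is a \emph{deflation-exact} structure if all maps $X\to0$ are deflations (\textbf{R0}), deflations compose (\textbf{R1}), and pullbacks of deflations exist and are deflations (\textbf{R2}). It is \emph{strongly} deflation-exact if, in addition, a map $p$ with a kernel is a deflation whenever some $ps$ is one (\textbf{R3}). By \textbf{R0}--\textbf{R2} the deflations form a coverage, and we always endow a deflation-exact category with this coverage.

\smallskip

Fix a coverage $\PP$. Let $\Mod\A$ be the category of additive functors $\A^{\mathrm{op}}\to\mathsf{Ab}$ and let $\YY\colon\A\to\Mod\A$ be the Yoneda embedding. Let $\cN$ consist of the functors $N$ such that each $x\in N(X)$ is annihilated by $N(q)$ for some cover $q$ with target $X$. By \textbf{C1} this is a Serre subcategory. We write $\pi\colon\Mod\A\to\cG:=\Mod\A/\cN$ for the exact quotient functor and put $h:=\pi\YY$.

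\begin{lem}\label{LEM-G} The functor $h\colon\A\to\cG$ has the following properties.
\begin{itemize}
\item[(i)] A map $t$ lifts locally along $f$ iff $\im h(t)\subseteq\im h(f)$. In particular $h$ sends covers to epimorphisms.
\item[(ii)] A pair $(f,g)$ with $gf=0$ is locally exact iff its image under $h$ is exact.
\item[(iii)] Given an epimorphism $e\colon M\to N$ in $\cG$ and $\varphi\colon hX\to N$, there is a cover $q$ such that $\varphi h(q)$ factors through $e$.
\item[(iv)] The functor $h$ is fully faithful and preserves all kernels that exist in $\A$.
\end{itemize}
\end{lem}
\begin{proof} (i) The inclusion holds iff the subfunctor of $\cok\YY(f)$ generated by the class of $t$ lies in $\cN$. By \textbf{C2} this happens iff this class is annihilated by a cover, i.e., iff $t$ lifts locally along $f$. For the second statement take $t=1$.

(ii) By definition, local exactness means $\ker\YY(g)/\im\YY(f)\in\cN$.

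(iii) We first claim that for $\varphi\colon hX\to\pi L$ there are a cover $q\colon\tilde X\to X$ and a map $m\colon\YY\tilde X\to L$ with $\varphi h(q)=\pi(m)$. Indeed, $\varphi$ is represented by a map $\mu\colon L'\to L/L''$, where $L'\subseteq\YY X$ and $L''\subseteq L$ satisfy $\YY X/L',\,L''\in\cN$. Some cover $q$ annihilates the class of $1_X$ and thus lies in $L'(\tilde X)$. Any preimage $m\in L(\tilde X)$ of $\mu(q)$ is as required.

Representing $e$ in the same way and corestricting to the image, we may assume $e=\pi(e_0)$ for an epimorphism $e_0$ of $\Mod\A$ with target $L$. The map $m$ from the claim factors through $e_0$ since $\YY\tilde X$ is projective.

(iv) If $h(t)=0$, then $tq=0$ for some cover $q$ by (i), and $t=0$ by \textbf{C3}. Given $\varphi\colon hX\to hY$, the claim yields $\varphi h(q)=h(g)$ for a cover $q=\cok k$ and a map $g$ in $\A$. Then $h(gk)=0$, so $gk=0$ and $g=fq$ for some $f$. As $h(q)$ is epic, $\varphi=h(f)$. Finally, if $f\colon X\to Y$ has a kernel, then $0\to\ker f\to X\to Y$ is locally exact and (ii) applies.
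\end{proof}

From now on we regard $\A$ as a full subcategory of $\cG$. The cohomology $\HH^n$ of a complex over $\A$ is taken in $\cG$.

\begin{dfn} For $*\in\{\emptyset,+,-,\bb\}$ let $\Ac^*(\A,\PP)\subseteq\K^*(\A)$ consist of the complexes that are locally exact in every degree. It is the common kernel of the functors $\HH^n$, hence thick. We put $\Der^*(\A,\PP):=\K^*(\A)/\Ac^*(\A,\PP)$, and we denote by $\cU^*\subseteq\Der^*(\A,\PP)$ the closure under isomorphisms of the complexes concentrated in degrees $\leqslant0$. If $\cU^*$ is the part $\Der^{\leqslant0}$ of a t-structure, we say that \emph{the left t-structure exists} on $\Der^*(\A,\PP)$. For $*=\emptyset$ its heart is the \emph{left heart} $\LH(\A,\PP)$.
\end{dfn}

These derived categories extend the usual ones, see \cite{HR19} and \cite[Dfn 2.5]{LW}.

\begin{prop}\label{PROP-USUAL} Let $(\A,\CC)$ be deflation-exact.
\begin{itemize}
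\item[(i)] $\Ac^{\bb}(\A,\PP)$ is the thick closure of the bounded $\CC$-acyclic complexes. Thus $\Der^{\bb}(\A,\PP)=\Der^{\bb}(\A,\CC)$.
\item[(ii)] If $(\A,\CC)$ is strongly deflation-exact with kernels, then a complex $C$ is locally exact in degree $n$ iff $C^{n-1}\to\ker d^n$ is a deflation. Thus $\Der^*(\A,\PP)=\Der^*(\A,\CC)$ for all $*$.
\end{itemize}
\end{prop}
\begin{proof} (i) Acyclic complexes are locally exact by \textbf{R2}. Conversely, let $C$ be bounded and locally exact. It suffices to show that every chain map $\varphi\colon X\to C$ with $X$ bounded vanishes in $\Der^{\bb}(\A,\CC)$. Suppose that $\varphi^i=0$ for $i>n$. Then $d\varphi^n=0$, so $\varphi^nq=ds$ for a deflation $q\colon\tilde X^n\to X^n$. Let $\tilde X^{n-1}$ be the pullback of $q$ along $d\colon X^{n-1}\to X^n$ and put $\tilde X^i=X^i$ otherwise. This gives a chain map $\varepsilon\colon\tilde X\to X$ whose cone is homotopy equivalent to
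\[
\tilde X^{n-1}\longrightarrow\tilde X^n\oplus X^{n-1}\xrightarrow{[q\;\,d]}X^n.
\]
This is a conflation, since $[q\;\,d]=[1\;\,d](q\oplus1)$ is a deflation by \textbf{R0}--\textbf{R2}. So $\varepsilon$ is invertible in $\Der^{\bb}(\A,\CC)$. Via $s$, the map $\varphi\varepsilon$ is homotopic to a map that vanishes in degrees $>n-1$. As $C$ is bounded, finitely many repetitions lead to the zero map.

(ii) Write $d^{n-1}=ip$ with $i=\ker d^n$. Local exactness gives $iq=ips$ with a deflation $q$. Hence $q=ps$, and $p$ is a deflation by \textbf{R3}. The converse follows from \textbf{R2}.
\end{proof}

We will use the following standard fact.

\begin{lem}\label{LEM-KS}\cite[dual of Prop 7.2.1]{KS} Let $\cS$ be a multiplicative system in a category $\mathcal{C}$ and let $\mathcal{C}_0$ be a full subcategory. Assume that for each $\tau\colon Z\to X$ in $\cS$ with $X\in\mathcal{C}_0$ there is $\beta\colon W\to Z$ with $W\in\mathcal{C}_0$ and $\tau\beta\in\cS$. Then $\cS\cap\mathcal{C}_0$ admits a calculus of right fractions $\alpha\sigma^{-1}$, and $\mathcal{C}_0[(\cS\cap\mathcal{C}_0)^{-1}]\to\mathcal{C}[\cS^{-1}]$ is fully faithful.
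\end{lem}

\section{Left Hearts}\label{SEC-LH}

Throughout this section $\A$ is an additive category with a coverage $\PP$.

\begin{dfn} The objects of $\hMor(\A)$ are the morphisms $f\colon X'\to X$ of $\A$, written $X_f$. A morphism $X_f\to Y_g$ is a map $\alpha\colon X\to Y$ such that $\alpha f$ factors through $g$, taken modulo the maps that themselves factor through $g$. The class $\cS_{\PP}$ consists of those $\alpha$ for which
\begin{itemize}
\item[(S1)] $1_Y$ lifts locally along $[\alpha\;\,g]\colon X\oplus Y'\to Y$, and
\item[(S2)] every $t\colon T\to X$ such that $\alpha t$ factors through $g$ lifts locally along $f$.
\end{itemize}
\end{dfn}

We write $X_0$ for the object $0\to X$. Let $\Gamma\colon\hMor(\A)\to\cG$ send $X_f$ to the cokernel of $f$ in $\cG$. By Lemma \ref{LEM-G}(i), condition (S1) says that $\Gamma\alpha$ is epic. Condition (S2) says that the kernel of $\cok\YY(f)\to\cok\YY(g)$ lies in $\cN$, i.e., that $\Gamma\alpha$ is monic. Therefore
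\begin{equation}\label{EQ-S}
\alpha\in\cS_{\PP}\iff\Gamma\alpha\text{ is invertible}.
\end{equation}
In general $\hMor(\A)$ is not abelian, so the next result is not an instance of Serre localization.

\begin{thm}\label{THM-FRAC} For every coverage, $\cS_{\PP}$ is a saturated multiplicative system in $\hMor(\A)$, admitting both left and right fractions. The functor $\Gamma$ induces a fully faithful functor $\hMor(\A)[\cS_{\PP}^{-1}]\to\cG$.
\end{thm}
\begin{proof} By \eqref{EQ-S} the class $\cS_{\PP}$ contains the identities and is closed under composition.

\smallskip

\step{1} We first construct the denominators. Let $X_f$ and a cover $p\colon\tilde X\to X$ be given. Choose a local kernel $k\colon K\to\tilde X$ of $p$ and, by \textbf{C2}, a cover $q\colon\tilde X'\to X'$ and a map $s$ with $fq=ps$. Put
\[
f_p:=[k\;\,s]\colon K\oplus\tilde X'\to\tilde X.
\]
Then $pf_p=f[0\;\,q]$. In $\cG$ the subobject $\im f_p$ contains $\im k=\ker p$, and $p$ maps it onto $\im(fq)=\im f$. Thus $\im f_p=p^{-1}(\im f)$. Covers are epic in $\cG$, so for every cover $r$ onto the domain of $f_p$ we obtain that
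\begin{equation}\label{EQ-REF}
p\colon\tilde X_{f_pr}\longrightarrow X_f\quad\text{belongs to }\cS_{\PP}.
\end{equation}

\step{2} Next we show that every $\varphi\colon\Gamma X_f\to\Gamma Y_g$ equals $\Gamma\alpha\,(\Gamma\sigma)^{-1}$ with $\sigma$ of the form \eqref{EQ-REF}. Let $c_X\colon X\to\Gamma X_f$ and $c_Y\colon Y\to\Gamma Y_g$ be the canonical epimorphisms. By Lemma \ref{LEM-G}(iii)--(iv) there are a cover $p\colon\tilde X\to X$ and a map $\alpha\colon\tilde X\to Y$ in $\A$ with $\varphi c_Xp=c_Y\alpha$. Then $c_Y\alpha f_p=0$. By Lemma \ref{LEM-G}(i) there is a cover $r$ such that $\alpha f_pr$ factors through $g$. So $\alpha$ is a morphism $\tilde X_{f_pr}\to Y_g$, and $\Gamma\alpha=\varphi\,\Gamma\sigma$ for the morphism $\sigma$ in \eqref{EQ-REF}.

\smallskip

\step{3} For cancellation, let $\alpha\colon X_f\to Y_g$ satisfy $\Gamma\alpha=0$. This holds whenever $\alpha$ is annihilated on either side by a member of $\cS_{\PP}$. We have $\im\alpha\subseteq\im g$, so $\alpha p$ factors through $g$ for some cover $p$. Hence $\alpha\sigma=0$ for $\sigma=p\colon\tilde X_{f_p}\to X_f$. On the other side, $\tau=1_Y\colon Y_g\to Y_{[\alpha\;g]}$ lies in $\cS_{\PP}$ and satisfies $\tau\alpha=0$.

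\smallskip

\step{4} It remains to extend fractions. Let $\alpha\colon X_f\to Z_e$ and $\tau\colon Y_g\to Z_e$ be given with $\tau\in\cS_{\PP}$. Applying \step{2} to $(\Gamma\tau)^{-1}\Gamma\alpha$ gives $\sigma\in\cS_{\PP}$ and $\beta$ with $\Gamma(\alpha\sigma-\tau\beta)=0$. By \step{3} there is $\sigma'\in\cS_{\PP}$ with $\alpha\sigma\sigma'=\tau\beta\sigma'$.

Now let $\tau\colon Z_e\to X_f$ and $\alpha\colon Z_e\to Y_g$ be given with $\tau\in\cS_{\PP}$. As in \cite{LW} we put
\[
u:=\begin{bmatrix}\tau&f&0\\-\alpha&0&g\end{bmatrix}\colon Z\oplus X'\oplus Y'\to X\oplus Y.
\]
The inclusions $\beta\colon X_f\to(X\oplus Y)_u$ and $\sigma\colon Y_g\to(X\oplus Y)_u$ satisfy $\beta\tau=\sigma\alpha$ in $\hMor(\A)$, and $\Gamma$ turns this square into a pushout. As $\Gamma\tau$ is invertible, so is $\Gamma\sigma$.

\smallskip

Thus $\cS_{\PP}$ is a multiplicative system, and it is saturated by \eqref{EQ-S}. The induced functor is full by \step{2} and faithful by \step{3}.
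\end{proof}

Every fraction is isomorphic to its numerator. It therefore suffices to compute kernels and cokernels for morphisms of $\hMor(\A)$.

\begin{prop}\label{PROP-KER} Let $\alpha\colon X_f\to Y_g$ be a morphism of $\hMor(\A)$. The following hold in $\hMor(\A)[\cS_{\PP}^{-1}]$ and, after applying $\Gamma$, in $\cG$.
\begin{itemize}
\item[(i)] The morphism $1_Y\colon Y_g\to Y_{[\alpha\;g]}$ is a cokernel of $\alpha$.
\item[(ii)] Let $\bigl[\begin{smallmatrix}\gamma\\\gamma'\end{smallmatrix}\bigr]\colon U\to X\oplus Y'$ be a local kernel of $[\alpha\;{-g}]$ and let $\bigl[\begin{smallmatrix}s\\s'\end{smallmatrix}\bigr]\colon U'\to U\oplus X'$ be a local kernel of $[\gamma\;{-f}]$. Then $\gamma\colon U_s\to X_f$ is a kernel of $\alpha$.
\end{itemize}
\end{prop}
\begin{proof} By Theorem \ref{THM-FRAC} it is enough to argue in $\cG$. There $\cok\Gamma\alpha=Y/(\im\alpha+\im g)$, which is (i). In (ii) we have $\gamma s=fs'$, so $\gamma$ is a morphism. Lemma \ref{LEM-G}(ii) gives $\im\gamma=\alpha^{-1}(\im g)$ and $\im s=\gamma^{-1}(\im f)$. Hence $\gamma$ induces an isomorphism $U/\im s\to\alpha^{-1}(\im g)/\im f=\ker\Gamma\alpha$.
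\end{proof}

We borrow the word `surrogate' from \cite{LW} and give it a precise meaning.

\begin{dfn} A \emph{surrogate} for $(\A,\PP)$ is an abelian category $\B$ containing $\A$ as a full additive subcategory such that
\begin{itemize}
\item[(i)] every object of $\B$ is a quotient of an object of $\A$, and
\item[(ii)] a morphism $f$ of $\A$ is epic in $\B$ iff $fs$ is a cover for some $s$.
\end{itemize}
A \emph{resolution of length $\leqslant d$} of $M\in\B$ is an exact sequence $0\to R^{-d}\to\cdots\to R^0\to M\to0$ with all $R^i\in\A$.
\end{dfn}

We emphasize that $\A$ need not be closed in $\B$ under extensions, summands or kernels of epimorphisms. For this reason part (iv) below is proved by cutting a complex into short pieces.

\begin{lem}\label{LEM-RES} Let $\B$ be a surrogate and let $C$ be a complex over $\B$.
\begin{itemize}
\item[(i)] A sequence in $\A$ is locally exact iff it is exact in $\B$.
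\item[(ii)] If $C$ is concentrated in degrees $\leqslant b$, there is a degreewise epic quasi-isomorphism $R\to C$, where $R$ is a complex over $\A$ in degrees $\leqslant b$.
\item[(iii)] If $C$ is concentrated in $[a,b]$ and all objects of $\B$ have finite resolutions, then $R$ in (ii) can be chosen bounded. If all objects have resolutions of length $\leqslant d$, then $R$ can be chosen in $[a-1-d,b]$.
\item[(iv)] If all objects of $\B$ have resolutions of length $\leqslant d$, then every $C$ admits a quasi-isomorphism $R\to C$ with $R$ over $\A$. If $C$ is bounded below, $R$ can be chosen bounded below.
\end{itemize}
\end{lem}
\begin{proof} (i) Consider $X\xrightarrow{f}Y\xrightarrow{g}Z$ with $gf=0$. If the sequence is locally exact, choose $t\colon T\to Y$ in $\A$ whose image in $\B$ is $\ker g$. It lifts locally along $f$, and covers are epic in $\B$, so $\ker g\subseteq\im f$. Conversely, let the sequence be exact and let $gt=0$. Then the projection $X\times_YT\to T$ is epic in $\B$. Composing it with an epimorphism from an object of $\A$, and then with a suitable further map, we obtain a cover $q$ such that $tq$ factors through $f$.

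(ii) This is the standard existence of left resolutions \cite[Tag 05T7]{Stacks}, which only requires that every object is a quotient of an object of $\A$.

(iii) Take $R$ from (ii) and replace its part in degrees $<a$ by a finite resolution of $\im d_R^{a-1}\subseteq R^a$. Since $C^{a-1}=0$, the map $R^a\to C^a$ vanishes on this subobject. So we still have a degreewise epic quasi-isomorphism.

(iv) Let $Z^k=\ker d^k$ and let $C_k$ be the subcomplex $C^k\to Z^{k+1}$ of $C$ in degrees $k$ and $k+1$. Define $j_k\colon\Sigma^{-k}Z^k\to C_k\oplus C_{k-1}$ by $z\mapsto(z,-z)$. With $j=(j_k)_k$ the sequence
\[
0\longrightarrow\bigoplus_{k\in\ZZ}\Sigma^{-k}Z^k\xrightarrow{\;j\;}\bigoplus_{k\in\ZZ}C_k\longrightarrow C\longrightarrow0
\]
is exact, since in degree $n$ it reads $0\to Z^n\to C^n\oplus Z^n\to C^n\to0$. By (iii) choose degreewise epic quasi-isomorphisms $P_k\to C_k$ with $P_k$ over $\A$ in degrees $[k-1-d,k+1]$. Let $V_k$ be the pullback of $P_k\oplus P_{k-1}\to C_k\oplus C_{k-1}$ along $j_k$. The map $V_k\to\Sigma^{-k}Z^k$ is epic with acyclic kernel, hence a quasi-isomorphism. Again by (iii), choose a quasi-isomorphism $R_k\to V_k$ with $R_k$ over $\A$ in degrees $[k-3-2d,k+1]$.

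The sums $\bigoplus R_k$ and $\bigoplus P_k$ are finite in each degree, so they are complexes over $\A$. The maps $R_k\to P_k\oplus P_{k-1}$ define $\tilde\jmath\colon\bigoplus R_k\to\bigoplus P_k$, which is compatible with $j$ under the quasi-isomorphisms just chosen. Therefore $R:=\cone\tilde\jmath\to\cone j\to C$ is a quasi-isomorphism. If $C$ is bounded below, take $P_k=R_k=0$ for $k\ll0$.
\end{proof}

We come to the main result.

\begin{thm}\label{THM-MAIN} For an additive category $\A$ with a coverage $\PP$ the following are equivalent.
\begin{itemize}
\item[(i)] Every morphism of $\A$ has a local kernel.
\item[(ii)] The category $\hMor(\A)[\cS_{\PP}^{-1}]$ is abelian.
\item[(iii)] There is a surrogate for $(\A,\PP)$.
\item[(iv)] The left t-structure exists on $\Der(\A,\PP)$.
\item[(v)] The left t-structure exists on $\Der^-(\A,\PP)$.
\end{itemize}
In this case the left heart consists of the complexes that are locally exact in all degrees $\neq0$, it is equivalent to every surrogate, and
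\[
\LH(\A,\PP)\cong\hMor(\A)[\cS_{\PP}^{-1}].
\]
Here $X_f$ corresponds to any complex $\cdots\to K_2\to K_1\to X'\xrightarrow{f}X$, with $X$ in degree zero, that arises from $f$ by taking local kernels repeatedly. Morphisms are left or right fractions, and kernels and cokernels are given by Proposition \ref{PROP-KER}.
\end{thm}
\begin{proof} (i)$\Rightarrow$(ii),\,(iii) By Theorem \ref{THM-FRAC} the localization is equivalent to the full additive subcategory $\mathcal{H}\subseteq\cG$ of objects isomorphic to some $\Gamma X_f$. By Proposition \ref{PROP-KER} it is closed under kernels and cokernels. So $\mathcal{H}$ is abelian and its inclusion into $\cG$ is exact. Lemma \ref{LEM-G}(i) with $t=1$ shows that $\mathcal{H}$ is a surrogate.

\smallskip

(ii)$\Rightarrow$(i) Given $f\colon X\to Y$, let $\kappa\colon U_s\to X_0$ be a kernel of $f\colon X_0\to Y_0$ in the localization. The composition $k\colon U\to\Gamma U_s\xrightarrow{\Gamma\kappa}X$ is a morphism of $\A$ with $fk=0$. If $ft=0$, then $t$ factors through $\kappa$, so $\im t\subseteq\im\Gamma\kappa=\im k$. By Lemma \ref{LEM-G}(i), $k$ is a local kernel of $f$.

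\smallskip

(iii)$\Rightarrow$(iv),\,(v) Let $\B$ be a surrogate and $*\in\{\emptyset,-\}$. By Lemma \ref{LEM-RES}(i) the quasi-isomorphisms between complexes over $\A$ are the same for $\PP$ and for $\B$. We claim that
\begin{equation}\label{EQ-HOM}
\Hom_{\Der^*(\A,\PP)}(X,Y)\xrightarrow{\;\sim\;}\Hom_{\Der(\B)}(X,Y)\quad\text{for }X\in\K^-(\A),\ Y\in\K^*(\A).
\end{equation}
Both sides are filtered colimits of $\Hom_{\K(\B)}(X',Y)$ over the quasi-isomorphisms $X'\to X$, with $X'$ in $\K^*(\A)$ and in $\K(\B)$, respectively. In both cases those with $X'\in\K^-(\A)$ are cofinal: for large $b$ the map $\tau^{\leqslant b}X'\to X'$, formed over $\B$, is a quasi-isomorphism, and Lemma \ref{LEM-RES}(ii) applies to its domain. This proves \eqref{EQ-HOM}.

For $C\in\K^*(\A)$, Lemma \ref{LEM-RES}(ii) gives $R\to\tau^{\leqslant0}C\to C$ with $R$ over $\A$ in degrees $\leqslant0$, and the cone of this map is exact in degrees $\leqslant0$. In particular $\cU^*$ consists of the complexes that are exact in degrees $>0$. By \eqref{EQ-HOM} there are no nonzero morphisms from $\cU^*$ to complexes that are exact in degrees $\leqslant0$. Hence $\cU^*$ and the complexes that are exact in degrees $<0$ form a t-structure. The zeroth cohomology functor from its heart to $\B$ is fully faithful by \eqref{EQ-HOM} and essentially surjective by Lemma \ref{LEM-RES}(ii).

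\smallskip

(iv)$\Rightarrow$(i) and (v)$\Rightarrow$(i) Read $f\colon X\to Y$ as a complex $C$ in degrees $0$ and $1$. Let $\varepsilon\colon R\to C$ be its truncation map, where $R$ is concentrated in degrees $\leqslant0$. The composition
\[
k\colon R^0\longrightarrow\HH^0(R)\xrightarrow{\HH^0(\varepsilon)}\HH^0(C)\subseteq X
\]
is a morphism of $\A$ with $fk=0$, and its first factor is epic in $\cG$. A map $t\colon T\to X$ with $ft=0$ is a chain map $T\to C$. Since $T\in\cU^*$, it factors through $\varepsilon$ in the derived category. Applying $\HH^0$ gives $\im t\subseteq\im k$, so $k$ is a local kernel of $f$.

\smallskip

We have seen that the heart is equivalent to every surrogate, in particular to $\mathcal{H}$. The complex in the statement lies in the heart and has zeroth cohomology $\Gamma X_f$. This proves the remaining assertions.
\end{proof}

\begin{thm}\label{THM-DER} Let $\A$ be an additive category with a coverage $\PP$.
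\begin{itemize}
\item[(i)] If $\B$ is a surrogate, then $\Der^-(\A,\PP)\to\Der^-(\B)$ is a triangle equivalence.
\item[(ii)] The left t-structure exists on $\Der^{\bb}(\A,\PP)$ iff there is a surrogate $\B$ all of whose objects have finite resolutions. In this case $\Der^{\bb}(\A,\PP)\cong\Der^{\bb}(\B)$.
\item[(iii)] If these resolutions can be chosen of uniformly bounded length, then $\Der^*(\A,\PP)\cong\Der^*(\B)$ for all $*\in\{\emptyset,+,-,\bb\}$.
\end{itemize}
\end{thm}
\begin{proof} In each case Lemma \ref{LEM-RES} shows that every object of $\K^*(\B)$ receives a quasi-isomorphism from an object of $\K^*(\A)$. The equivalences thus follow from Lemma \ref{LEM-KS}. In (ii), Lemma \ref{LEM-RES}(iii) also shows that $\cU^{\bb}$ corresponds to the part $\Der^{\leqslant0}$ of the standard t-structure on $\Der^{\bb}(\B)$.

Assume conversely that the left t-structure exists on $\Der^{\bb}(\A,\PP)$. The proof of (iv)$\Rightarrow$(i) above applies unchanged, so $\mathcal{H}$ is a surrogate. With $f$, $C$ and $R$ as there, $R$ is now bounded. In the truncation triangle $R\to C\to Q\to\Sigma R$ we have $\Hom(\Sigma^iT,Q)=0$ for $T\in\A$ and $i\geqslant0$. So every $t\colon T\to Q^{-i}$ with $dt=0$ induces the zero map $T\to\HH^{-i}(Q)$ and therefore lifts locally along the preceding differential. This means $\HH^{-i}(Q)=0$ for $i\geqslant0$. Hence $R$ is a finite resolution of $\HH^0(C)$, and $\cdots\to R^0\to X\to Y$ is a finite resolution of $\Gamma Y_f$.
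\end{proof}

Let $\hMork(\A)\subseteq\hMor(\A)$ be the full subcategory of those $X_f$ for which $f$ has a kernel in $\A$. We think of its objects as three-term complexes, and we denote the restriction of $\cS_{\PP}$ by the same symbol.

\begin{prop}\label{PROP-3} Let $(\A,\CC)$ be deflation-exact. Then $\cS_{\PP}$ admits right fractions in $\hMork(\A)$, and $\hMork(\A)[\cS_{\PP}^{-1}]\to\hMor(\A)[\cS_{\PP}^{-1}]$ is fully faithful. If local kernels exist, this functor is an equivalence iff every object of the left heart has a resolution of length $\leqslant2$.
\end{prop}
\begin{proof} In step \step{1} of the proof of Theorem \ref{THM-FRAC} we may now take for $f_p$ the pullback of $f$ along $p$, because Lemma \ref{LEM-G}(iv) again gives $\im f_p=p^{-1}(\im f)$. If $f$ has a kernel, then so has $f_p$. The pullback of the latter kernel along a deflation $r$ is a kernel of $f_pr$. So the domain of \eqref{EQ-REF} lies in $\hMork(\A)$ whenever $X_f$ does. The first half of step \step{4} with $\alpha=1$ now verifies the hypothesis of Lemma \ref{LEM-KS}. By Lemma \ref{LEM-G}(iv), an object has a resolution of length $\leqslant2$ iff it is isomorphic to $\Gamma X_f$ for some $f$ with a kernel.
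\end{proof}

\begin{rmk} (i) Let $(\A,\CC)$ be strongly deflation-exact with kernels. Then $\hMork(\A)=\hMor(\A)$ is the category in \eqref{EQ-LW}. By Proposition \ref{PROP-USUAL}(ii) our left heart is the one of \cite{HKRW, LW}. The class $\cS_{\CC}$ consists of the maps of three-term complexes with acyclic cone, so it equals $\cS_{\PP}$ by \eqref{EQ-S}. Theorems \ref{THM-FRAC} and \ref{THM-MAIN} thus give \cite[Thm 3.2]{LW}. Using kernels in Proposition \ref{PROP-KER} gives $U'\cong X'\oplus\ker g$ and hence \cite[Thm 3.4]{LW}.

(ii) Passing to $\A^{\mathrm{op}}$ yields the corresponding results on right hearts, in particular for inflation-exact categories without cokernels.
\end{rmk}

\section{Covering Subcategories and First Examples}\label{SEC-COV}

We call a full additive subcategory $\A_0\subseteq\A$ \emph{covering} if every object of $\A$ is the target of a cover with domain in $\A_0$.

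\begin{thm}\label{THM-COMP} Let $\B$ be a surrogate for $(\A,\PP)$ and let $\A_0\subseteq\A$ be covering.
\begin{itemize}
\item[(i)] The covers between objects of $\A_0$ form a coverage on $\A_0$ with surrogate $\B$.
\item[(ii)] Assume that $\A$ has kernels and that $\A_0$ contains the kernels of its morphisms. Then every full additive subcategory $\A_1$ with $\A_0\subseteq\A_1\subseteq\A$ satisfies
\[
\LH(\A_1,\PP)\cong\hMork(\A_1)[\cS_{\PP}^{-1}]\cong\B\quad\text{and}\quad\Der^*(\A_1,\PP)\cong\Der^*(\A,\PP)\cong\Der^*(\B)
\]
for all $*\in\{\emptyset,+,-,\bb\}$.
\end{itemize}
\end{thm}
\begin{proof} (i) Any cover can be precomposed with a cover whose domain lies in $\A_0$. So for morphisms of $\A_0$, local lifting means the same in $\A_0$ as in $\A$. This gives \textbf{C2} and the second condition for a surrogate, while \textbf{C1} and the first condition are clear. For a cover $p$ in $\A_0$ choose $k$ in $\A_0$ whose image in $\B$ is $\ker p$. Then $p=\cok k$, and $k$ is a local kernel by Lemma \ref{LEM-RES}(i). This is \textbf{C3}.

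(ii) By (i), $\B$ is a surrogate for $\A_0$ and for $\A_1$. Each object of $\B$ is the cokernel of a morphism of $\A_0$ and so has a resolution of length $\leqslant2$ in $\A_0$. Thus Theorems \ref{THM-MAIN} and \ref{THM-DER}(iii) apply to $\A_1$ and to $\A$. Choosing $p$ and $r$ in \eqref{EQ-REF} with domains in $\A_0$ shows that every object of $\hMor(\A_1)$ receives a morphism in $\cS_{\PP}$ from an object of $\hMork(\A_1)$. Lemma \ref{LEM-KS} gives the three-term description.
\end{proof}

Taking $\A=\B$ with its epimorphisms, we see that the pairs $(\A,\PP)$ in Theorem \ref{THM-MAIN} include all generating full additive subcategories of abelian categories.

\begin{ex}\label{EX} (i) The finitely generated free modules over $\KK[x,y,z]$, with the split exact structure, have the finitely generated modules as a surrogate. The module $\KK$ has no resolution of length $\leqslant2$. So this category lacks kernels and its heart is not described by three-term complexes, while Theorems \ref{THM-MAIN} and \ref{THM-DER}(iii) apply.

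(ii) Let $R=\KK[x]/(x^3)$ and let $\A$ consist of the modules $R^a\oplus\KK^b$, with the surjections as covers. The category $\B$ of finitely generated $R$-modules is a surrogate. The only missing indecomposable has the resolution $0\to\KK\to R\to R/(x^2)\to0$, so $\Der^*(\A,\PP)\cong\Der^*(\B)$ for all $*$.

No deflation-exact structure $\CC$ on $\A$ achieves this. Since $R,\KK\in\A$, kernels in $\A$ are module kernels and epimorphisms in $\A$ are surjective. The kernel of a non-split surjection $R^a\oplus\KK^b\to\KK$ has the summand $xR\cong R/(x^2)$ and does not lie in $\A$. So all deflations onto $\KK$ or $R$ split, and by \textbf{R2} all deflations split. Hence $\Der^{\bb}(\A,\CC)=\K^{\bb}(\A)$ has Grothendieck group $\ZZ^2$, whereas that of $\Der^{\bb}(\B)$ is $\ZZ$.
\end{ex}

\section{Complete LcHs}\label{SEC-COM}

The category $\HDLCS$ is quasiabelian, and its deflations are the open surjections. As in \cite{LW}, `hypo-complete' stands for one of quasi-complete, sequentially complete and locally complete, and $\HCOM$ denotes the corresponding full subcategory. On a karoubian category, $\Dmax$ consists of the kernel-cokernel pairs whose cokernel is semistable, $\Imax$ of those whose kernel is semistable, and $\Emax=\Dmax\cap\Imax$. Here a kernel is \emph{semistable} if all its pushouts exist and are kernels, and dually for cokernels. On $\COM$ and on $\HCOM$ the class $\Dmax$ consists of the topologically exact sequences \cite[Thms 5.4 and 6.18]{LW}.

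\smallskip

The following is a theorem of S.~Dierolf \cite{Dierolf}. We include the short proof.

\begin{lem}\label{LEM-D} For every lcHs $Q$ there is an open continuous linear surjection $\Delta(Q)\to Q$ from a complete lcHs all of whose bounded sets are finite-dimensional.
\end{lem}
\begin{proof} Let $\Delta(Q)$ be the space of finite sequences in $Q$ with the seminorms $x\mapsto\sum_np_n(x_n)$, where the $p_n$ are seminorms on $Q$ and all but finitely many of them are continuous. The sum map $\Delta(Q)\to Q$ is continuous. It is open, as the image of the unit ball of such a seminorm contains the unit ball of each $p_n$.

The finest locally convex topology on $Q$ is complete. With respect to it, a Cauchy net $(x^i)$ in $\Delta(Q)$ converges coordinatewise to some $x\in Q^{\NN}$. Passing to the limit in finite partial sums gives $\sum_np_n(x_n-x^i_n)\to0$ for every $(p_n)$ as above. In particular $\sum_np_n(x_n)<\infty$. Choosing continuous $p_n$ with $p_n(x_n)=1$ whenever $x_n\neq0$ shows that $x$ is a finite sequence. So $\Delta(Q)$ is complete. A similar choice of the $p_n$ shows that a bounded set involves only finitely many coordinates. In each of them it is bounded for the finest locally convex topology, hence finite-dimensional.
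\end{proof}

\begin{thm}\label{THM-COM} Let $\A$ be $\COM$ or one of the three categories $\HCOM$. The inclusion induces equivalences
\[
\LH(\A,\Dmax)\cong\LH(\HDLCS)\quad\text{and}\quad\Der^*(\A,\Dmax)\cong\Der^*(\HDLCS)
\]
for all $*\in\{\emptyset,+,-,\bb\}$. The category $\Der^{\bb}(\A,\Dmax)$ is locally small without any restriction on the size of the spaces.
\end{thm}
\begin{proof} By Lemma \ref{LEM-D} the subcategory $\COM\subseteq\HDLCS$ is covering, and it is closed under kernels. So Theorem \ref{THM-COMP} applies. More precisely, it applies to the spaces of cardinality $\leqslant\kappa$ for every $\kappa\geqslant2^{\aleph_0}$, since $\Delta$ preserves this bound. A complex, a fraction or an equality of fractions involves only a set of spaces. The equivalences therefore pass to the unrestricted categories. Finally, $\Der^{\bb}(\HDLCS)$ is locally small, see \cite[Rmk 2.4]{LW} and \cite{Prosmans}.
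\end{proof}

Once Lemma \ref{LEM-D} is brought in, these derived equivalences can also be obtained from \cite{HR20}. The same applies to those in Theorem \ref{THM-DN} below.

\section{Hypo-Complete LcHs}\label{SEC-HCOM}

We recall the following from \cite[Props 6.2, 6.4 and 6.10]{LW}. The hypo-completion $\hc(E)$ of a lcHs is the smallest hypo-complete subspace of its completion that contains $E$. The kernels in $\HCOM$ are the topological embeddings with closed range. Cokernels, and hence pushouts, are the hypo-completions of those in $\HDLCS$.

\begin{thm}\label{THM-HCOM} Consider the maximal conflation structures on $\HCOM$.
\begin{itemize}
\item[(i)] In all three cases $\Emax\neq\Dmax$, and $(\HCOM,\Imax)$ does not have admissible cokernels.
\item[(ii)] For quasi-complete and for sequentially complete spaces $\Emax\neq\Imax$. Under the continuum hypothesis this also holds for locally complete spaces.
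\end{itemize}
\end{thm}

We need a criterion for semistability. Say that $(x_i)$ \emph{hypo-converges} to $x$ if, in the three respective cases,
\begin{itemize}
\item[--] it is a bounded net converging to $x$,
\item[--] it is a sequence converging to $x$,
\item[--] it is a sequence with $x_i-x\in\varepsilon_iB$, where $B$ is bounded and absolutely convex and $0<\varepsilon_i\to0$.
\end{itemize}
A subspace of a hypo-complete space is hypo-complete iff it is closed under hypo-limits; see \cite[Section 5.1]{BPC} for the third case. A \emph{block net} of $(x_i)$ is a net $(x'_j)$ of finite convex combinations of the $x_i$ such that, for every $i_0$, eventually only indices $i\geqslant i_0$ occur. In the last two cases we require it to be a sequence. Hypo-convergence passes to block nets.

\begin{lem}\label{LEM-SEMI} Let $G$ be hypo-complete and let $u\colon G\to\KK$ be a linear map whose kernel $Q$ is not hypo-complete. In the quasi-complete and the sequentially complete case assume that $u$ is bounded on bounded sets. Let $g\colon F\to Q$ be an open continuous linear surjection with $F$ complete, and assume:
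\begin{itemize}
\item[(L)] Every net that hypo-converges to $0$ in $Q$ has a block net of the form $(gx_j)$, where $(x_j)$ hypo-converges to $0$ in $F$.
\end{itemize}
Then $E:=g^{-1}(0)\to F\to G$ belongs to $\Imax$ but not to $\Emax$.
\end{lem}
\begin{proof} As $Q$ is a hyperplane, $\hc(Q)=G$. So the sequence is a kernel-cokernel pair in $\HCOM$. It is not in $\Dmax$ because $F\to G$ is not surjective. It remains to show that $E\to F$ is semistable.

Let $E\to T$ be a morphism in $\HCOM$ and let $S$ be the pushout in $\HDLCS$. We have a topologically exact sequence $T\to S\xrightarrow{c}Q$ and a map $a\colon F\to S$ with $ca=g$. Let $\bar c\colon\hc(S)\to G$ extend $c$ and put $v:=u\bar c$, so that $v$ vanishes on $S$. We must show that $T$ is closed in $\hc(S)$.

\smallskip

\step{1} Let a net $(s_i)$ in $S$ hypo-converge to $s\in\hc(S)$ with $v(s)=0$. We claim that $s\in S$. Since $\bar c(s)\in Q=c(S)$, we may subtract an element of $S$ and assume $\bar c(s)=0$. Then $(cs_i)$ hypo-converges to $0$ in $Q$. By (L) there are a block net $(s'_j)$ of $(s_i)$ and a net $(x_j)$ hypo-converging to $0$ in $F$ with $cs'_j=gx_j$. The elements $s'_j-ax_j$ lie in $T$ and hypo-converge to $s$. As $T$ is hypo-complete, $s\in T$.

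\smallskip

\step{2} If $S$ is hypo-complete, there is nothing to prove. Otherwise some net $(w_j)$ in $S$ hypo-converges to a point $w\in\hc(S)\setminus S$. By \step{1} we may assume $v(w)=1$. We claim that $S\oplus\KK w$ is closed under hypo-limits.

Let $(s_i+\lambda_iw)$ hypo-converge to $s$. Subtracting $v(s)w$, we may assume $v(s)=0$. In the first two cases the scalars $\lambda_i=v(s_i+\lambda_iw)$ are bounded. Hence the net $(s_i+\lambda_iw_j)_{(i,j)}$, respectively the sequence $(s_i+\lambda_iw_i)_i$, hypo-converges to $s$. In the third case we have $w_j-w\in\varepsilon_jB$. We choose $j(i)$ with $|\lambda_i|\varepsilon_{j(i)}\to0$, and then $(s_i+\lambda_iw_{j(i)})_i$ hypo-converges to $s$. In all cases \step{1} yields $s\in S$, which proves the claim.

\smallskip

Thus $\hc(S)=S\oplus\KK w$. Since $v(w)=1$, we get $\bar c^{\,-1}(0)=c^{-1}(0)=T$. So $T$ is closed.
\end{proof}

For locally complete spaces we use a hyperplane in the spirit of Burzyk's incomplete normed N-space \cite{Burzyk}. We write $c_{00}\subseteq\ell^1$ for the subspace of finite sequences.

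\begin{lem}\label{LEM-CH} Assume the continuum hypothesis. Then $\ell^1$ has a dense hyperplane $Q$ in which every null sequence $(z_n)$ has a subsequence with $\sum_ka_kz_{n_k}\in Q$ for all $a\in\ell^1$.
\end{lem}
\begin{proof} Fix $y\in\ell^1\setminus c_{00}$. Call a subspace of $\ell^1$ \emph{small} if it is $\sigma$-compact, contains $c_{00}$ and does not contain $y$. Then $c_{00}$ is small, and so are countable increasing unions of small subspaces.

Let $Y$ be small and let $(z_n)$ be a null sequence in $Y$. We claim that there is a subsequence such that $Y+\beta(\ell^1)$ is small, where $\beta(a)=\sum_ka_kz_{n_k}$. Write $Y$ as an increasing union of compact sets $K_m$. Once $n_1<\dots<n_{m-1}$ are chosen, the set
\[
C_m:=K_m+\Bigl\{\sum_{k<m}a_kz_{n_k}\;\Big|\;\sum_{k<m}|a_k|\leqslant m\Bigr\}\subseteq Y
\]
is compact, so $\delta_m:=\operatorname{dist}(y,C_m)>0$. Choose $n_m>n_{m-1}$ with $m\|z_n\|\leqslant\delta_m/2$ for all $n\geqslant n_m$. If $y=x+\beta(a)$ with $x\in Y$, take $m$ with $x\in K_m$ and $\|a\|\leqslant m$. Then $\operatorname{dist}(y,C_m)\leqslant\delta_m/2$, a contradiction. Since $\beta$ maps the closed unit ball onto a compact set, the claim follows.

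Enumerate the vectors of $\ell^1$ and the null sequences in $\ell^1$ in type $\omega_1$, listing each sequence cofinally often. We build an increasing chain of small subspaces, starting from $c_{00}$ and taking unions at limit stages. At stage $\xi$ we first apply the claim to the $\xi$-th null sequence, if it lies in the current subspace. To the resulting subspace $Y$ we then adjoin the $\xi$-th vector, unless that vector lies in $Y+\KK y$. The union $Q$ of the chain satisfies $\ell^1=Q\oplus\KK y$. Every null sequence in $Q$ lies in a member of the chain and is treated at a later stage.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM-HCOM}] (i) Let $g\colon F:=\Delta(\ell^1)\to\ell^1$ be as in Lemma \ref{LEM-D}, and put $E:=g^{-1}(0)$ and $T:=g^{-1}(c_{00})$. The sequence $E\to F\to\ell^1$ belongs to $\Dmax$. Since $g$ is open, $T$ is a dense proper subspace of $F$ and $T/E\cong c_{00}$. The bounded sets of $T$ are finite-dimensional, so $T$ is quasi-complete and hence hypo-complete in all three senses.

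We push $E\to F$ out along the inclusion $E\to T$. The automorphism $(x,y)\mapsto(x+y,y)$ of $F\oplus T$ maps $\{(e,-e)\,|\,e\in E\}$ onto $0\oplus E$. So the pushout in $\HDLCS$ is $F\oplus c_{00}$, and the pushout in $\HCOM$ is $F\oplus\ell^1$. The map from $T$ is $y\mapsto(y,gy)$. Its range is dense in the graph of $g$ but not equal to it, so it is not a kernel. Hence $E\to F$ is not semistable. The sequence therefore lies neither in $\Emax$ nor in $\Imax$, and the cokernel $g$ is not an $\Imax$-deflation.

\smallskip

(ii) We apply Lemma \ref{LEM-SEMI}. For the first two cases let $J$ be James' space \cite{James}, complexified if necessary. It is a separable Banach space of codimension one in its bidual. Let $G$ be $J''$ with the weak$^*$ topology. This space is quasi-complete and its bounded sets are norm bounded. Let $u$ be a norm continuous functional with kernel $J$. Then $Q$ is $J$ with its weak topology. As $J'$ is separable, Goldstine's theorem shows that $Q$ is sequentially dense in $G$. So $Q$ is neither sequentially complete nor quasi-complete.

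Put $F:=J\oplus\Delta(Q)$, where $J$ carries its norm, and let $g$ be the sum of the identity and the map from Lemma \ref{LEM-D}. If $(z_i)$ is weakly null, Mazur's theorem gives $x_{(i,n)}\in\operatorname{conv}\{z_k\,|\,k\geqslant i\}$ with $\|x_{(i,n)}\|\leqslant1/n$. This net, respectively the sequence $(x_{(n,n)})$, proves (L).

For the third case let $G=\ell^1$ and let $Q$ be as in Lemma \ref{LEM-CH}. As an incomplete normed space, $Q$ is not locally complete. Put $F:=\Delta(Q)\oplus\bigoplus_\beta\ell^1$, where $\beta$ runs through all continuous linear maps $\ell^1\to Q$, and let $g$ be the natural map. Given a null sequence $(z_n)$ in $Q$, choose $0<\mu_n\to\infty$ with $\mu_nz_n\to0$. By Lemma \ref{LEM-CH} there are a subsequence and a map $\beta$ with $\beta(e_k)=\mu_{n_k}z_{n_k}$. The vectors $e_k/\mu_{n_k}$ in the summand indexed by $\beta$ prove (L).
\end{proof}

We do not know whether the continuum hypothesis can be removed in the last case.

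\section{Fr\'echet Spaces of Type (DN) and Complete LB-Spaces}\label{SEC-DN}

A Fr\'echet space with fundamental seminorms $\|\cdot\|_k$ has (DN) if there is a continuous norm $\|\cdot\|$ such that for each $k$ we have $\|\cdot\|_k^2\leqslant C\|\cdot\|\,\|\cdot\|_n$ for some $n$ and $C$. This property passes to closed subspaces and finite products \cite[Section 29]{MV}. The use of Borel's theorem in the next proof is a standard device from Vogt's structure theory, cf.\ \cite[Section 31]{MV}.

\begin{thm}\label{THM-DN} The inclusion of $\FreDN$ into the quasiabelian category $\Fre$ of Fr\'echet spaces induces equivalences $\LH(\FreDN,\Dmax)\cong\LH(\Fre)$ and $\Der^*(\FreDN,\Dmax)\cong\Der^*(\Fre)$ for all $*$.
\end{thm}
\begin{proof} Surjections in $\FreDN$ are cokernels and are stable under pullback. If $g\colon F\to G$ misses a point $y$, its pullback along $\KK\to G$, $1\mapsto y$, is the zero map to $\KK$, which is not a cokernel. So the $\Dmax$-deflations are exactly the surjections. By Theorem \ref{THM-COMP} it remains to show that $\FreDN\subseteq\Fre$ is covering.

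Every Fr\'echet space $E$ is a closed subspace of $B^{\NN}$ for some Banach space $B$. By Borel's theorem, whose usual proof works for values in $B$, the map $\mathrm{C}^\infty([-1,1],B)\to B^{\NN}$, $x\mapsto(x^{(n)}(0))_n$, is surjective. The classical inequality $\|x\|_k^2\leqslant C_k\|x\|_0\|x\|_{2k}$ for the $\mathrm{C}^k$-norms carries over to $B$-valued functions by Hahn--Banach. So the domain has (DN). The preimage of $E$ is a closed subspace, hence has (DN), and it maps onto $E$.
\end{proof}

The category $\LB$ of LB-spaces is strongly deflation-exact with the surjections as deflations \cite[Thm 9.1]{HKRW}. The kernel of a map $f$ defined on $X=\operatorname{ind}_nX_n$ is $\operatorname{ind}_n(f^{-1}(0)\cap X_n)$. For the subcategory $\LBc$ of complete spaces it is not known whether kernels exist or whether the surjections are the deflations of a deflation-exact structure, see \cite{Wegner, LLS}. Neither is needed here. We write $\LBr$ for the regular LB-spaces.

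\begin{thm}\label{THM-LB} The surjections form a coverage $\PP$ on $\LBc$, the left t-structure exists, and for all $*\in\{\emptyset,+,-,\bb\}$ we have
\begin{gather*}
\LH(\LBc,\PP)\cong\hMork(\LBc)[\cS_{\PP}^{-1}]\cong\LH(\LB,\PP),\\
\Der^*(\LBc,\PP)\cong\Der^*(\LBr,\PP)\cong\Der^*(\LB,\PP).
\end{gather*}
\end{thm}
\begin{proof} Let $\A_0$ be the category of strict LB-spaces. These are complete and regular. The subcategory is covering because of the surjection $\bigoplus_nX_n\to\operatorname{ind}_nX_n$, and the formula for kernels shows that it is closed under kernels. Now apply Theorem \ref{THM-COMP}.
\end{proof}

The categories $\Der^{\bb}(\LBc,\PP)$ and $\Der^{\bb}(\LBr,\PP)$ are the relative derived categories of Wegner \cite{Wegner}. Their equivalence is the main result of that paper, which also uses the surjection $\bigoplus_nX_n\to\operatorname{ind}_nX_n$.

\end{document}
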